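# Local dualisable objects for finite group schemes over singular rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benson, Iyengar, Krause and Pevtsova characterised the local dualisable complexes over a commutative noetherian ring in two ways: by a finiteness condition over the residue field, and as the thick subcategory generated by the local unit. We study this theorem for a finite flat group scheme $G$ over an arbitrary complete noetherian local ring $A$ with residue field $k$. The original theorem is the case $G=1$. The first characterisation always extends. The second holds at all points of the closed fibre if and only if $A$ is regular or $H^*(G,k)$ has Krull dimension at most one. For finite groups we determine exactly the points at which it holds. We also give a necessary and sufficient criterion that is valid in every noetherian tensor triangulated category.

## 1. Introduction

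### Known results

Let $A$ be a commutative noetherian ring and $\mathfrak p$ a prime ideal. Benson, Iyengar, Krause and Pevtsova [BIKP1] proved that the following are equivalent for a $\mathfrak p$-local, $\mathfrak p$-torsion complex $X$:

- $X$ is dualisable in $\Gamma_{\mathfrak p}\mathbf D(A)$;
- $H(k(\mathfrak p)\otimes^{\mathbf L}_AX)$ has finite rank;
- $X\in\operatorname{Thick}(\Gamma_{\mathfrak p}A)$.

The strongest extensions known to me are these.

- Balmer and Sanders [BS] identify the dualisable $I$-torsion complexes with the perfect complexes over the $I$-adic completion, for every ideal $I$ of a noetherian ring. They also determine when this holds for non-noetherian rings.
- Benson, Iyengar, Krause and Pevtsova [BIKP2] prove the analogous theorem for finite groups over a field.
- Maillard and Šťovíček [MS] treat noetherian tensor triangulated categories. They show that a strong generator of the compact objects yields a strong generator of the dualisable torsion objects. This applies to finite group schemes over a field.

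In the other direction, an example of Hopkins shows that the description as a thick subcategory fails for $K(1)$-local spectra [HS, §15.1].

The first extension allows singular rings but no group. The other two allow groups, but they rest on strong generation, which fails for perfect complexes over a singular ring. We treat groups and singular rings together.

### New results

Let $(A,\mathfrak m,k)$ be a complete noetherian local ring and $G$ a finite flat group scheme over $A$, with group algebra $AG$. A *lattice* is an $AG$-module that is finitely generated and free over $A$. Let $\mathcal T=\operatorname{Rep}(G,A)$ be the rigidly compactly generated category of [BBIKP], recalled in §3. Its compact objects form the bounded derived category of lattices.

Let $R$ be the even part of $H^*(G,A)$, so that $R^0=A$. The minimal localising ideals of $\mathcal T$ are the categories $\Gamma_{\mathfrak p}\mathcal T$, for $\mathfrak p$ a homogeneous prime of $R$ [BBIKP]. For $\mathfrak p\supseteq\mathfrak m$, consider two conditions.

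- **(Fin)** Either $\mathfrak p=\mathfrak m+R^{>0}$, or $\mathfrak p$ is an isolated point of $\operatorname{Proj}(R/\mathfrak mR)$.
- **(Reg)** For every homogeneous prime $\mathfrak p'\subsetneq\mathfrak p$, the local ring $A_{\mathfrak p'\cap A}$ is regular.

**Theorem 1.** *Let $\mathfrak p\supseteq\mathfrak m$ be a homogeneous prime of $R$. For $X\in\Gamma_{\mathfrak p}\mathcal T$ consider the following conditions.*

1. *$X$ is dualisable in $\Gamma_{\mathfrak p}\mathcal T$.*
2. *For each simple $kG$-module $S$, the graded $R_{\mathfrak p}$-module $H^*\operatorname{Hom}_{kG}(S,k\otimes_AX)$ is artinian.*
3. *$X\in\operatorname{Thick}(\Gamma_{\mathfrak p}L\mid L\text{ a lattice})$.*

*Call $\mathfrak p$ **good** if (1) implies (3) for all $X\in\Gamma_{\mathfrak p}\mathcal T$.*

**(a)** *One always has $(3)\Rightarrow(1)\Leftrightarrow(2)$.*

**(b)** *All primes $\mathfrak p\supseteq\mathfrak m$ are good if and only if $A$ is regular or $H^*(G,k)$ has Krull dimension at most $1$.*

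**(c)** *If $G$ is a finite group, then $\mathfrak p$ is good if and only if (Fin) or (Reg) holds.*

**(d)** *For arbitrary $G$, every prime satisfying (Fin) is good, and every good prime satisfies (Fin) or (Reg).*

For $G=1$ this is the theorem of [BIKP1], because replacing a noetherian ring by its completed localisation at a prime does not change the local torsion category. Our proof does not use that theorem.

The description (3) thus fails in very small examples. It fails for $G=\mathbb Z/2\times\mathbb Z/2$ and $A=\mathbb Z/4$ at every closed point of $\mathbb P^1$, although it holds for this group over $\mathbb F_2$ and over $\mathbb Z_2$, and for this ring with the trivial group.

For a non-constant group scheme over a singular ring, I do not determine whether (Reg) suffices. This concerns only finitely many primes, since (Reg) then forces $\mathfrak p$ to be minimal over $\mathfrak mR$. Parts (a)–(c) have no exceptions.

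One ingredient is the following general theorem. Its notation is explained in §2.

**Theorem 2.** *Let $\mathcal T$ be a rigidly compactly generated tensor triangulated category that is noetherian over $R$. Let $I=(r_1,\dots,r_s)$ be a homogeneous ideal and $\Gamma=\Gamma_I$. For $\mathbf j\in\mathbb Z_{>0}^s$, let $\kappa(\mathbf j)$ be the Koszul object on $r_1^{j_1},\dots,r_s^{j_s}$.*

**(a)** *For $X$ dualisable in $\Gamma\mathcal T$ and $C$ compact in $\mathcal T$,*
$$\operatorname{level}_{\Gamma C}X\ \le\ \sup_{\mathbf j}\ \operatorname{level}_C(\kappa(\mathbf j)\otimes X)\ \le\ 2^s\operatorname{level}_{\Gamma C}X .$$
*In particular, $X\in\operatorname{Thick}(\Gamma C)$ if and only if the supremum is finite.*

**(b)** *The ghost annihilator $J(\mathcal T)\subseteq R$ acts as zero on the Verdier quotient $(\Gamma\mathcal T)^d/\operatorname{Thick}(\Gamma(\mathcal T^c))$. If $I\subseteq\sqrt{J(\mathcal T)}$, this quotient is zero.*

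Part (a) contains the two earlier generation theorems. If $C$ is a strong generator, the supremum is bounded independently of $X$, which is the result of [MS]. If $\mathcal T=\mathbf D(A)$, then $\kappa(\mathbf j)\otimes X$ is an iterated extension of unshifted copies of one perfect complex. Its projective amplitude, and hence its level, is therefore bounded. This gives $(\Gamma_I\mathbf D(A))^d=\operatorname{Thick}(\Gamma_IA)$ for noetherian $A$, as in [BS].

## 2. Proof of Theorem 2

Modules, ideals and localisations of graded rings are graded, and we suppress degree shifts of modules.

In this section $\mathcal T$ is any rigidly compactly generated tensor triangulated category, with unit $\mathbb 1$, internal Hom $[-,-]$ and compact objects $\mathcal T^c$. The commutative noetherian ring $R$ is concentrated in even degrees and acts through a map $R\to\operatorname{End}^*(\mathbb 1)$. We assume that $\mathcal T$ is *noetherian*: $\operatorname{Hom}^*(C,D)$ is finitely generated over $R$ for all compact $C,D$.

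For $r\in R$, let $\kappa(r)$ be the fibre of $r\colon\mathbb 1\to\Sigma^{|r|}\mathbb 1$. Let $e(r)=\operatorname{hocolim}_j\kappa(r^j)$ be the fibre of $\mathbb 1\to\mathbb 1[1/r]$. Put
$$\kappa(\mathbf j)=\bigotimes_i\kappa(r_i^{j_i}),\qquad \kappa=\kappa(1,\dots,1),\qquad \Gamma X=e(r_1)\otimes\dots\otimes e(r_s)\otimes X .$$

We use the following standard facts; see [BIKP2, §§2–3].

- $\Gamma$ is right adjoint to the inclusion of $\Gamma\mathcal T$, the localising subcategory generated by $\kappa\otimes\mathcal T^c$.
- $\Gamma\mathcal T$ has unit $\Gamma\mathbb 1$, internal Hom $\Gamma[-,-]$, and compact objects $\mathcal T^c\cap\Gamma\mathcal T$.
- The dualisable objects form a thick subcategory $(\Gamma\mathcal T)^d$, which contains $\Gamma C$ for every compact $C$.
- A power of $I$ annihilates $\kappa$, and $\kappa\otimes-$ detects zero objects in $\Gamma\mathcal T$.

For a prime $\mathfrak p$, the localisation $\mathcal T_{\mathfrak p}$ is noetherian over $R_{\mathfrak p}$. Its compact objects are the summands of the objects $C_{\mathfrak p}$ with $C\in\mathcal T^c$. By definition, $\Gamma_{\mathfrak p}\mathcal T=\Gamma_{\mathfrak pR_{\mathfrak p}}(\mathcal T_{\mathfrak p})$.

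Let $\langle C\rangle_1$ consist of the summands of finite sums of shifts of $C$. Let $\langle C\rangle_n$ consist of the summands of extensions of an object of $\langle C\rangle_{n-1}$ by one of $\langle C\rangle_1$. Then $\operatorname{level}_CX$ is the least $n$ with $X\in\langle C\rangle_n$, or $\infty$ if there is none.

A *$C$-ghost* is a map killed by $\operatorname{Hom}^*(C,-)$. An *$n$-fold $C$-ghost* is a composite of $n\ge1$ such maps. We use the ghost lemma [Rou, Lemma 4.11]: a composite of $n$ natural transformations of (co)homological functors, each vanishing on all shifts of $C$, vanishes on $\langle C\rangle_n$.

The *ghost annihilator* $J(\mathcal T)$ is the following homogeneous ideal. A homogeneous element $a$ belongs to it if there are a compact $C$ and an integer $n$ such that $a$ annihilates every $n$-fold $C$-ghost with compact source. Closure under sums follows by using $C\oplus C'$. The definition is modelled on the cohomology annihilator of [IT]. Since $\operatorname{Hom}(C_{\mathfrak p},Y)=\operatorname{Hom}(C,Y)$ for $\mathfrak p$-local $Y$, we have
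$$J(\mathcal T)R_{\mathfrak p}\subseteq J(\mathcal T_{\mathfrak p}).\tag{2.1}$$

**Lemma 2.1.** *An object $X\in\Gamma\mathcal T$ is dualisable if and only if $\kappa\otimes X$ is compact.*

*Proof.* The tensor product of a compact object and a dualisable object is compact. Conversely, let $Y\in\Gamma\mathcal T$. After tensoring with $\kappa^\vee$, which is a shift of $\kappa$, the canonical map $\Gamma[X,\Gamma\mathbb 1]\otimes Y\to\Gamma[X,Y]$ becomes
$$[\kappa\otimes X,\mathbb 1]\otimes Y\to[\kappa\otimes X,Y].$$
This is invertible when $\kappa\otimes X$ is compact, by rigidity. ∎

The finiteness statement in the next lemma is known [MS]. We include a proof.

**Lemma 2.2.** *Let $X,Y\in(\Gamma\mathcal T)^d$. Then $\operatorname{Hom}^*(X,Y)$ is finitely generated over the noetherian ring $E=\operatorname{End}^*(\Gamma\mathbb 1)$. If $f\colon X\to Y$ is nonzero, then so is the composite $\kappa(\mathbf j)\otimes X\to X\to Y$ for some $\mathbf j$.*

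*Proof.* Put $e_i=e(r_1)\otimes\dots\otimes e(r_i)$ and $E_i=\operatorname{End}^*(e_i)=\operatorname{Hom}^*(e_i,\mathbb 1)$. The ring $E_0$ is noetherian. With $r=r_i$, there are exact sequences of towers
$$0\to E_{i-1}/r^j\to\operatorname{Hom}^*(\kappa(r^j)\otimes e_{i-1},\mathbb 1)\to\{x\in E_{i-1}\mid r^jx=0\}\to0 .$$
The transition maps on the right are multiplication by $r$, so that tower is pro-zero if $E_{i-1}$ is noetherian. The Milnor sequence then identifies $E_i$ with the graded $r$-adic completion of $E_{i-1}$. By induction, $E=E_s$ is noetherian.

Next let $M=\operatorname{Hom}^*(Z,Y)$ with $Z\in\Gamma\mathcal T$, and let $r\in I$. Since $Z[1/r]=0$, the tower $\cdots\xrightarrow{r}M\xrightarrow{r}M$ has vanishing $\lim$ and $\lim^1$. The same holds for finite free $E$-modules.

We claim that $M$ is finitely generated over $E$ if $M/rM$ is. Choose a map from a finite free $E$-module to $M$ whose cokernel $N$ satisfies $rN=N$. The tower of the image has vanishing $\lim^1$, so the tower of $N$ has vanishing $\lim$. Its transition maps are surjective, so $N=0$. This proves the claim.

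Now set $M_i=\operatorname{Hom}^*(\kappa(r_1)\otimes\dots\otimes\kappa(r_i)\otimes X,Y)$. The module $M_s=\operatorname{Hom}^*(\kappa\otimes X\otimes Y^\vee,\mathbb 1)$ is finitely generated over $R$, by Lemma 2.1. Moreover $M_{i-1}/r_iM_{i-1}$ embeds in $M_i$. By the claim and descending induction, $M_0$ is finitely generated over $E$.

By Artin–Rees, $r_1$ acts surjectively on $\bigcap_jr_1^jM_0$. This intersection is therefore zero, since the tower of $M_0$ has vanishing $\lim$. So $f\notin r_1^{j}M_0$ for some $j$, which means that $f$ is nonzero on $\kappa(r_1^{j})\otimes X$. This object is again dualisable, and we repeat with $r_2,\dots,r_s$. ∎

*Proof of Theorem 2.* Let $X=X_0$ be dualisable and $C$ compact. By Lemma 2.2 we can successively choose triangles
$$P_i\to X_i\xrightarrow{g_i}X_{i+1}\to$$
in which $P_i$ is a finite sum of shifts of $\Gamma C$ and $g_i$ is a $\Gamma C$-ghost. All $X_i$ are dualisable. The composite $g\colon X\to X_n$ has fibre in $\langle\Gamma C\rangle_n$.

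Let $\Lambda=[\Gamma\mathbb 1,-]$. Since $\operatorname{Hom}^*(D,\Lambda Y)=\operatorname{Hom}^*(\Gamma D,Y)$ for all $D$, each $\Lambda g_i$ is a $C$-ghost. Take $D=\kappa(\mathbf j)\otimes X$, which is compact and torsion. Then the composite $D\to X\xrightarrow{g}X_n$ corresponds to an $n$-fold $C$-ghost $D\to\Lambda X_n$.

(a) Suppose that every $\kappa(\mathbf j)\otimes X$ lies in $\langle C\rangle_n$. The ghost lemma and Lemma 2.2 give $g=0$. So $X$ is a summand of the fibre of $g$ and lies in $\langle\Gamma C\rangle_n$. Conversely, $X\in\langle\Gamma C\rangle_n$ implies
$$\kappa(\mathbf j)\otimes X\in\langle\kappa(\mathbf j)\otimes C\rangle_n\subseteq\langle C\rangle_{2^sn}.$$

(b) Given $a\in J(\mathcal T)$, choose $C$ and $n$ as in the definition. Lemma 2.2 gives $ag=0$. So $a\cdot\mathrm{id}_X$ factors through a shift of the fibre of $g$, and it vanishes in the quotient.

If $r_i^{j_i}\in J(\mathcal T)$ for all $i$, it follows that in the quotient $X$ is a summand of $\kappa(\mathbf j)\otimes X$. The latter is compact and torsion, so it is zero in the quotient. ∎

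## 3. The fibre criterion

From now on $A,G,R,\mathcal T,\mathfrak p$ are as in Theorem 1. We write $\kappa\in\mathcal T_{\mathfrak p}$ for the Koszul object on generators $r_1,\dots,r_s$ of $\mathfrak p$, and $\mathcal P$ for the thick subcategory in condition (3).

We recall the model of $\mathcal T$ from [BBIKP]. The projective $AG$-modules are the summands of sums of copies of the coordinate ring $\mathcal O(G)$. Each lattice $L$ has an $A$-split coresolution $L\to\mathbf iL$ by finitely generated projective $AG$-modules. The category $\mathcal T$ is the localising subcategory of the homotopy category $\mathbf K(\operatorname{Proj}AG)$ generated by the $\mathbf iL$. In (3), $\Gamma_{\mathfrak p}L$ means $\Gamma_{\mathfrak p}\mathbf iL$.

The tensor product is $\otimes_A$, the unit is $\mathbb 1=\mathbf iA$, and $\operatorname{End}^*(\mathbb 1)=H^*(G,A)$. The compact objects are the $\mathbf iL$ for bounded complexes $L$ of lattices, and
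$$\operatorname{Hom}^*(\mathbf iL,X)=H^*\operatorname{Hom}_{AG}(L,X).$$
The category $\mathcal T_k=\operatorname{Rep}(G_k,k)$ is all of $\mathbf K(\operatorname{Inj}kG)$, and its compact objects form $\mathbf D^b(\operatorname{mod}kG)$.

By van der Kallen [vdK], $H^*(G,A)$ is a finitely generated $A$-algebra, and $H^*(G,M)$ is a finitely generated module over it for every finitely generated $AG$-module $M$. Hence $\mathcal T$ and $\mathcal T_k$ are noetherian over $R$. The functor $X\mapsto X_k=k\otimes_AX$ is an $R$-linear tensor functor that preserves coproducts, so it commutes with $\Gamma_{\mathfrak p}$.

For $M\in\mathbf D^b(\operatorname{mod}AG)$ and $X\in\mathcal T$, put
$$\mathsf H(M,X)=H^*\big((M\otimes_AX)^G\big).$$
Since $(M\otimes_A\mathcal O(G))^G\cong M$, the functor $(-\otimes_AP)^G$ is exact for projective $P$. So $\mathsf H$ is well defined and homological in each variable. It preserves coproducts in $X$, and it is an $R$-module through the action on $X$.

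For a bounded complex $L$ of lattices with $A$-dual $L^*$, we have
$$\mathsf H(L^*,X)=\operatorname{Hom}^*(\mathbf iL,X),\qquad \mathsf H(M,\mathbf iL)=H^*(G,M\otimes_AL).\tag{3.1}$$
Moreover $X^G$ is a complex of free $A$-modules, and $(W\otimes_AX)^G=W\otimes_AX^G$ when $G$ acts trivially on $W$.

**Lemma 3.1.** *Let $X\in\Gamma_{\mathfrak p}\mathcal T$. If $X_k=0$, then $X=0$. Moreover, $X$ is dualisable if and only if $X_k$ is dualisable in $\Gamma_{\mathfrak p}\mathcal T_k$.*

*Proof.* Let $Z,Y\in\mathcal T$. Both are complexes of projectives, so
$$W\mapsto H^*\operatorname{Hom}_{AG}(Z,W\otimes_AY)$$
is a homological functor on $\mathbf D^b(\operatorname{mod}A)$. Its value at $k$ is $\operatorname{Hom}^*(Z_k,Y_k)$. Its value at the Koszul complex $K$ on generators of $\mathfrak m$ is $\operatorname{Hom}^*(Z,K\otimes_AY)$. Note that $K\in\operatorname{Thick}(k)$. Up to shift, $K\otimes_A\kappa$ and $K^*\otimes_A\kappa$ are the Koszul object on a longer list of generators of $\mathfrak p$.

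If $X_k=0$, taking $Y=X$ gives $K\otimes_AX=0$. Hence $X=0$.

Suppose that $X_k$ is dualisable, and put $Z=\kappa\otimes X$. Then $Z_k$ is compact in $(\mathcal T_k)_{\mathfrak p}$. So the displayed expression commutes with coproducts in $Y\in\mathcal T_{\mathfrak p}$ when $W=k$, and hence also when $W=K$. Thus $K^*\otimes_A\kappa\otimes X$ is compact in $\mathcal T_{\mathfrak p}$, and $X$ is dualisable by Lemma 2.1. The converse holds because tensor functors preserve dualisable objects. ∎

*Proof of Theorem 1(a).* The implication $(3)\Rightarrow(1)$ is one of the standard facts in §2.

Let $S$ now denote the sum of the simple $kG$-modules. Let $Y\in\Gamma_{\mathfrak p}\mathcal T_k$, $r\in\mathfrak p$ and $M=\operatorname{Hom}^*(S,Y)$. There is an exact sequence
$$0\to M/rM\to\operatorname{Hom}^*(S,\kappa(r)\otimes Y)\to\{x\in M\mid rx=0\}\to0 .$$
A $\mathfrak p$-torsion graded $R_{\mathfrak p}$-module is artinian exactly when its socle is finitely generated. The last term has the same socle as $M$. So $M$ is artinian if and only if the middle term is.

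Iterating, (2) is equivalent to $\operatorname{Hom}^*(S,Z)$ being artinian, where $Z=(\kappa\otimes X)_k$. This module is killed by a power of $\mathfrak p$, so it is artinian if and only if it is finitely generated. By Lemmas 2.1 and 3.1, condition (1) is equivalent to compactness of $Z$ in $(\mathcal T_k)_{\mathfrak p}$. Compactness implies finite generation. For the converse we use a familiar representability argument; compare [Rou, §4].

The radical filtration shows that every compact object of $(\mathcal T_k)_{\mathfrak p}$ lies in $\langle S_{\mathfrak p}\rangle_\ell$, where $\ell$ is the Loewy length of $kG$. Killing finitely many generators $\ell$ times gives an $\ell$-fold $S_{\mathfrak p}$-ghost out of $Z$ whose fibre $C$ is compact. Write $h_Y$ for the restriction of $\operatorname{Hom}(-,Y)$ to compact objects. By the ghost lemma, $h_C\to h_Z$ is surjective.

Apply the same construction to the fibre of $C\to Z$. We obtain a compact $C'$ and maps $C'\to C\to Z$ with zero composite, such that $h_{C'}\to h_C\to h_Z\to0$ is exact. Let $C''$ be the cone of $C'\to C$. Then $C\to Z$ factors through $C''$, and the resulting maps $h_Z\to h_{C''}\to h_Z$ compose to the identity. By Yoneda's lemma, $C''$ has a summand $C_0$ for which $h_{C_0}\to h_Z$ is invertible. Hence $Z\cong C_0$ is compact. ∎

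## 4. Condition (Fin) is sufficient

**Proposition 4.1.** *If (Fin) holds, then $\mathfrak p$ is good.*

*Proof.* Let $X$ be dualisable.

**Step 1: the fibre is degreewise finite.** By (Fin), the degree zero part of $\bar R=(R/\mathfrak mR)_{\mathfrak p}$ is finite dimensional over $k$. Each graded piece of an artinian graded $\bar R$-module is artinian over $\bar R^0$, and hence finite dimensional. By Theorem 1(a), this applies to $\operatorname{Hom}^*(S,X_k)$.

Write $X_k=U\oplus V$, where $V$ is contractible and $U$ is a minimal complex of injectives [Kr, Appendix B]. The differential of $\operatorname{Hom}_{kG}(S,U)$ is zero. So each $U^n$ has finite dimensional socle, and is therefore finite dimensional.

The module $H^*(U)=\operatorname{Hom}^*(kG,X_k)$ is also artinian. It is killed by $R^{>0}$, because $\operatorname{End}^*(kG)$ lies in degree zero. So it is finite dimensional if $\mathfrak p\supseteq R^{>0}$, and it is zero otherwise.

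**Step 2: lifting.** The complex $V$ is a direct sum of complexes $Q_n\xrightarrow{=}Q_n$ in degrees $n,n+1$, with $Q_n$ projective. Each $Q_n$ is a sum of finitely generated projectives. As $A$ is complete, $Q_n$ lifts to a projective $AG$-module $P_n$. Lift the inclusion $Q_n\to X_k^n$ to a map $P_n\to X^n$. This gives a chain map
$$D=\bigoplus_n\big(P_n\xrightarrow{=}P_n\big)\longrightarrow X$$
which reduces to the inclusion of $V$.

For each $j$, the map $D/\mathfrak m^jD\to X/\mathfrak m^jX$ is split injective in each degree. Indeed, a retraction modulo $\mathfrak m$ lifts by projectivity, and an endomorphism congruent to the identity modulo a nilpotent ideal is invertible.

The cokernels $F_j$ are thus complexes of projective $(A/\mathfrak m^j)G$-modules, with $F_1=U$ and $F_{j+1}/\mathfrak m^jF_{j+1}=F_j$. Their terms are finitely generated, because those of $U$ are. Hence $F=\lim_jF_j$ is a complex of finitely generated projective $AG$-modules. The natural map $X\to F$ reduces modulo $\mathfrak m$ to the homotopy equivalence $X_k\to U$.

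**Step 3: truncation.** If $H^n(F_k)=0$, then $F$ is exact in degree $n$ and the two adjacent differentials have $A$-split images. To see this, lift a basis of $F^n_k$ adapted to the boundaries, lifting boundaries to boundaries.

By Step 1 this applies when $|n|$ is large. So for large $n$:

- the brutal truncation $F^{\ge n}$ is a shift of $\mathbf iL$ for a lattice $L$;
- the brutal truncation $F^{\le-n}$ is a shift of a projective resolution $\mathbf pL'$ of a lattice $L'$;
- the part in between is a bounded complex of finitely generated projectives.

The complex $\mathbf pL'$ lies in the localising subcategory generated by $AG$. Hence $F\in\mathcal T$, and Lemma 3.1 gives $X\cong\Gamma_{\mathfrak p}F$. It remains to show that $\Gamma_{\mathfrak p}\mathbf pL'\in\mathcal P$.

If $\mathfrak p\not\supseteq R^{>0}$, then $\Gamma_{\mathfrak p}(AG)=0$, and so $\Gamma_{\mathfrak p}\mathbf pL'=0$.

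If $\mathfrak p\supseteq R^{>0}$, let $Z$ be the cone of $\mathbf pL'\to\mathbf iL'$. Then $Z_k$ is acyclic. The category $\Gamma_{\mathfrak p}\mathcal T_k$ is generated by $\kappa_k\otimes S$. This object is a perfect $kG$-complex, because $\operatorname{Hom}^*(\kappa_k\otimes S,S)$ is finite dimensional. So it has no nonzero maps to shifts of $Z_k$, and $\Gamma_{\mathfrak p}Z_k=0$. By Lemma 3.1, $\Gamma_{\mathfrak p}\mathbf pL'\cong\Gamma_{\mathfrak p}\mathbf iL'\in\mathcal P$. ∎

## 5. Condition (Reg)

Let $Z$ be a commutative domain that is module-finite over $A$. It is excellent and of finite dimension, so $\mathbf D^b(\operatorname{mod}Z)$ has a strong generator by Aoki's theorem [Ao]. Consequently there are a nonzero $z\in Z$ and an integer $d$ such that $z$ annihilates $\operatorname{Ext}_Z^{>d}(M,N)$ for all finitely generated $M,N$; see [DLT, Remark 3.2].

The next lemma deduces a noncommutative version by the method of Iyengar and Takahashi [IT].

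**Lemma 5.1.** *For every module-finite $A$-algebra $\Delta$, the category $\mathbf D^b(\operatorname{mod}\Delta)$ has a strong generator.*

*Proof.* By noetherian induction, assume the result for all proper quotient rings of $\Delta\neq0$. A bounded complex is an extension of its boundaries by its cycles, both with zero differential. So it suffices to bound the levels of all finitely generated modules $M$ with respect to one object.

If $\mathfrak a\mathfrak b=0$ for nonzero two-sided ideals $\mathfrak a,\mathfrak b$, the sequence $0\to\mathfrak bM\to M\to M/\mathfrak bM\to0$ gives such a bound.

Otherwise $\Delta$ is prime. Its centre $Z$ is a domain, $\Delta$ is torsion-free over $Z$, and $\Delta\otimes_Z\operatorname{Frac}Z$ is central simple, hence separable. Clear denominators in a separability idempotent. This gives $\sum a_i\otimes b_i\in\Delta\otimes_Z\Delta$ with
$$\sum\lambda a_i\otimes b_i=\sum a_i\otimes b_i\lambda\quad(\lambda\in\Delta),\qquad \sum a_ib_i=z_1\in Z\setminus\{0\}.$$

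Choose $d\ge1$ and a nonzero $z_2\in Z$ that annihilates both $\operatorname{Ext}_Z^{>d}(-,-)$ and $\operatorname{Ext}_Z^{>0}(\Delta,-)$ on finitely generated modules. The second requirement can be met because $\Delta$ is generically free over $Z$.

Let $M'$ be a $d$-th syzygy of $M$ over $\Delta$, and let $\pi\colon P\to M'$ be a surjection from a finite free $\Delta$-module. By dimension shifting, $z_2^{d+1}$ annihilates $\operatorname{Ext}^1_Z(M',\ker\pi)$. So there is a $Z$-linear map $\sigma\colon M'\to P$ with $\pi\sigma=z_2^{d+1}$. The map $\sigma'(x)=\sum a_i\sigma(b_ix)$ is $\Delta$-linear, and $\pi\sigma'$ is multiplication by $z=z_1z_2^{d+1}$.

Since $M'$ is torsion-free, $\sigma'$ splits the map $\pi^{-1}(zM')\to zM'\cong M'$. Thus $M'$ is a summand of the kernel of $P\to M'/zM'$. So $M$ is built in a bounded number of steps from $\Delta$ and a $\Delta/z\Delta$-module. As $z$ and $d$ do not depend on $M$, the induction hypothesis finishes the proof. ∎

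**Lemma 5.2.** *Suppose that $A$ is regular or that $G$ is a finite group. Then $\mathbf D^b(\operatorname{mod}AG)$ is the thick subcategory generated by the modules $W\otimes_AL$, where $W$ is a finitely generated $A$-module with trivial action and $L$ is a lattice.*

*Proof.* If $A$ is regular, every finitely generated module has a finite resolution by lattices.

Let $G$ be a finite group and $\ell=\operatorname{char}k$. Every module is a summand of one induced from a Sylow $\ell$-subgroup, taken to be trivial if $\ell=0$. Induction preserves the proposed generators. So we may assume that $G$ equals this subgroup.

For a module $M$, the map $|G|\cdot\mathrm{id}_M$ factors through $M_{\mathrm{triv}}\otimes_AAG$. Modulo the thick subcategory in question, $M$ is therefore a summand of the cone of $|G|\cdot\mathrm{id}_M$. The cohomology modules of this cone are killed by $|G|$. The augmentation ideal acts nilpotently on them, so they are finite extensions of modules with trivial action. ∎

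**Proposition 5.3.** *Suppose that $A$ is regular or that $G$ is a finite group. If (Reg) holds, then $\mathfrak p$ is good.*

*Proof.* By Lemmas 5.1 and 5.2, $\mathbf D^b(\operatorname{mod}AG)=\langle M\rangle_n$ for some $n$ and some finite sum $M=\bigoplus W_i\otimes_AL_i$.

Let $\mathfrak q$ be a prime of $A$ with $A_{\mathfrak q}$ regular. For $d>\dim A$, the canonical map $W_i\to\Sigma^d\Omega^dW_i$ has perfect fibre and vanishes at $\mathfrak q$. So there is $a\in A\setminus\mathfrak q$ such that each $a\cdot\mathrm{id}_{W_i}$ factors through a perfect $A$-complex. Hence $a\cdot\mathrm{id}_M$ factors through a bounded complex $L$ of lattices.

Put $C=\mathbf i(L^*)$. If $g$ is a $C$-ghost, then $\mathsf H(L,g)=0$ by (3.1), and so $\mathsf H(M,ag)=0$. If $g$ is an $n$-fold $C$-ghost, the ghost lemma now gives $\mathsf H(-,a^ng)=0$ on all of $\mathbf D^b(\operatorname{mod}AG)$. By (3.1), this implies $a^ng=0$ when the source of $g$ is compact. Thus $a^n\in J(\mathcal T)\setminus\mathfrak q$.

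Under (Reg), it follows that no prime $\mathfrak p'\subsetneq\mathfrak p$ contains $J(\mathcal T)$. By (2.1), $\mathfrak pR_{\mathfrak p}\subseteq\sqrt{J(\mathcal T_{\mathfrak p})}$. Now apply Theorem 2(b) to $\mathcal T_{\mathfrak p}$. ∎

## 6. Dualisable objects not built from lattices

**Proposition 6.1.** *If neither (Fin) nor (Reg) holds, then $\mathfrak p$ is not good.*

The singularity of $A$ gives an Eisenbud operator [Ei], which is integral over $R$ on every object of $\mathcal P$. Using a Tate construction [Ta], we build a dualisable object on which it is not integral.

*Proof.* **Step 1: choice of primes.** We claim that there are homogeneous primes $\mathfrak p'$ and $\mathfrak x$ of $R$ with
$$\mathfrak p'\subsetneq\mathfrak p,\qquad\mathfrak p'\subseteq\mathfrak x\not\subseteq\mathfrak p,\qquad R^{>0}\not\subseteq\mathfrak x,$$
such that $A_{\mathfrak q}$ is singular, where $\mathfrak q=\mathfrak p'\cap A$.

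Since (Fin) fails, $\mathfrak p$ is a non-isolated point of $\operatorname{Proj}(R/\mathfrak mR)$. If it is not closed, let $\mathfrak x$ be a proper specialisation of it in this scheme, and let $\mathfrak p'$ witness the failure of (Reg).

If $\mathfrak p$ is closed, it lies on an irreducible component of positive dimension. Let $\mathfrak p'$ be the generic point of this component and $\mathfrak x$ another closed point on it. Then $\mathfrak q=\mathfrak m$, and $A$ is singular because (Reg) fails. This proves the claim.

Put $B=A/\mathfrak q$.

**Step 2: the operator $\xi$.** By Cohen's theorem, $A=Q/\mathfrak j$ for a regular local ring $Q$. Let $\mathfrak n\subset Q$ be the preimage of $\mathfrak q$. The map $\mathfrak j/\mathfrak n\mathfrak j\to\mathfrak n/\mathfrak n^2$ is not injective after localising at $\mathfrak n$. Otherwise $\mathfrak jQ_{\mathfrak n}$ would be generated by part of a regular system of parameters, and $A_{\mathfrak q}$ would be regular.

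So there is $f\in\mathfrak j\cap\mathfrak n^2$ whose class in the finitely generated $B$-module $\mathfrak j/\mathfrak n\mathfrak j$ is not torsion. Choose a $Q$-linear map $\varphi\colon\mathfrak j\to B$ with $\varphi(f)\ne0$. Let $c\in A\setminus\mathfrak q$ lift $\varphi(f)$.

Let $V$ be any complex of free $A$-modules. Lift it to a graded free $Q$-module $\tilde V$ with a degree one map $\tilde\partial$. Then $\tilde\partial^2$ takes values in $\mathfrak j\tilde V=\mathfrak j\otimes_Q\tilde V$. Composing with $\varphi\otimes1$ gives a chain endomorphism of $B\otimes_AV$ of degree $2$. Let $\xi$ be the induced operator on $H^*(B\otimes_AV)$.

If $\tilde g$ lifts a chain map $V\to V'$, then $h=\tilde\partial'\tilde g-\tilde g\tilde\partial$ takes values in $\mathfrak j\tilde V'$, and
$$\tilde\partial'^2\tilde g-\tilde g\tilde\partial^2=\tilde\partial'h+h\tilde\partial .$$
Applying $\varphi\otimes1$ shows that $\xi$ is natural and independent of the lift. It also commutes with shifts.

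Taking $V=X^G$, we obtain a homological functor
$$\mathsf H(X):=\mathsf H(B,X)=H^*(B\otimes_AX^G)$$
from $\mathcal T$ to graded $R[\xi]$-modules. It is $R$-linear and preserves coproducts. Hence $\mathsf H(X_{\mathfrak p})=\mathsf H(X)_{\mathfrak p}$ and $\mathsf H(X[1/r])=\mathsf H(X)[1/r]$.

**Step 3: integrality on $\mathcal P$.** Call $X$ *integral* if some monic polynomial in $\xi$ with coefficients in $R$, not necessarily homogeneous, annihilates $\mathsf H(X)$.

The integral objects form a thick subcategory, which is closed under $X\mapsto X_{\mathfrak p}$ and $X\mapsto X[1/r]$. It is therefore closed under $\Gamma_{\mathfrak p}$. It contains each $\mathbf iL$ by Cayley–Hamilton, because $\mathsf H(\mathbf iL)=H^*(G,B\otimes_AL)$ is finitely generated over $R$. So every object of $\mathcal P$ is integral.

**Step 4: the annihilator of $W=\mathsf H(\Gamma_{\mathfrak p}\mathbb 1)$ in $R_{\mathfrak p}$ lies in $\mathfrak p'R_{\mathfrak p}$.** Let $z$ be homogeneous with $zW=0$. The object $\kappa(\mathbf j)^\vee\in\mathcal T_{\mathfrak p}$ is an iterated extension of $2^s$ shifts of $\Gamma_{\mathfrak p}\mathbb 1$. So $z^{2^s}$ annihilates $\mathsf H(\kappa(\mathbf j)^\vee)$ for every $\mathbf j$.

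For $D$ compact in $\mathcal T_{\mathfrak p}$, the $R_{\mathfrak p}$-module $\mathsf H(D)$ is finitely generated. The kernel of $\mathsf H(D)\to\mathsf H(\kappa(r^j)^\vee\otimes D)$ is $r^j\mathsf H(D)$. Applying Krull's intersection theorem $s$ times, every nonzero element of $\mathsf H(\mathbb 1_{\mathfrak p})$ survives in some $\mathsf H(\kappa(\mathbf j)^\vee)$. Hence $z^{2^s}$ annihilates $\mathsf H(\mathbb 1_{\mathfrak p})=H^*(G,B)_{\mathfrak p}$.

It remains to show that any homogeneous $r$ in the kernel of $R\to H^*(G,B)$ lies in $\mathfrak p'$. Such an $r$ annihilates $H^*(G,M)$ for every $B$-module $M$ with trivial action. So a power of $r$ annihilates $H^*(G,K)$, where $K$ is the Koszul complex on generators of $\mathfrak q$. But $H^*(G,K)_{\mathfrak p'}\ne0$ by repeated use of Nakayama's lemma, since $H^*(G,A)_{\mathfrak p'}\neq0$ and $\mathfrak q\subseteq\mathfrak p'$. Thus $r\in\mathfrak p'$.

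**Step 5: a family of dualisable objects.** Write $f=\sum a_ix_i$ with $a_i,x_i\in\mathfrak n$. Let $(\tilde K,\partial)$ be the Koszul complex on the $x_i$ over $Q$, with exterior generators $\epsilon_i$. Let $\sigma$ be multiplication by $\sum a_i\epsilon_i$. Then $\sigma^2=0$ and $\partial\sigma+\sigma\partial=f$. Define
$$\tilde N=\bigoplus_{j\ge0}\tilde Ky_j,\qquad |y_j|=-2j,\qquad \chi(\omega y_j)=\omega y_{j-1},\qquad \tilde\partial=\partial+\sigma\chi,$$
where $y_{-1}=0$. Then $\tilde\partial^2=f\chi$. So $N=A\otimes_Q\tilde N$ is a bounded above complex of free $A$-modules. It has two properties:

- The map $\chi\colon N\to\Sigma^2N$ is a degreewise split surjection of complexes. Its kernel $N_0=A\otimes_Q\tilde K$ is a bounded complex of finite free modules.
- The complex $\bar N=B\otimes_AN$ has zero differential.

For $\theta\in\mathfrak pR_{\mathfrak p}$ of degree $2d>0$, define $Y_\theta$ by the triangle
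$$Y_\theta\to N\otimes_A\Gamma_{\mathfrak p}\mathbb 1\xrightarrow{\ \chi^d-\theta\ }\Sigma^{2d}N\otimes_A\Gamma_{\mathfrak p}\mathbb 1\to .$$
Since $N$ lies in the localising subcategory of $\mathbf K(\operatorname{Proj}A)$ generated by $A$, we have $Y_\theta\in\Gamma_{\mathfrak p}\mathcal T$.

The object $\kappa\otimes Y_\theta$ is the fibre of $\chi^d-\theta$ on $N\otimes_A\kappa$. There $\theta$ is central and nilpotent, and $\chi$ has compact fibre $N_0\otimes_A\kappa$. So $\chi^d-\theta$ is invertible in the Verdier quotient of $\mathcal T_{\mathfrak p}$ by its compact objects. Hence $\kappa\otimes Y_\theta$ is compact, and $Y_\theta$ is dualisable by Lemma 2.1.

**Step 6: if $Y_\theta\in\mathcal P$, then the image of $c^d\theta$ in $\operatorname{Frac}(R/\mathfrak p')$ is integral over $R/\mathfrak p'$.** Since $\bar N$ is free over $B$ with zero differential,
$$\mathsf H(N\otimes_A\Gamma_{\mathfrak p}\mathbb 1)=\bar N\otimes_BW .$$
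Compute $\xi$ using the tensor product of $\tilde N$ with a lift of $(\Gamma_{\mathfrak p}\mathbb 1)^G$. This gives
$$\xi=c\chi+\xi_W,$$
where $\chi$ acts on $\bar N$ and $\xi_W$ is the operator $\xi$ of $W$. The operators $\chi$ and $\xi_W$ and the elements of $R_{\mathfrak p}$ all commute. So they preserve $U=\ker(\chi^d-\theta)\subseteq\bar N\otimes_BW$.

The $R[\xi]$-module $U$ is a quotient of $\mathsf H(Y_\theta)$. Suppose $Y_\theta\in\mathcal P$. Step 3, applied to $Y_\theta$ and to $\Gamma_{\mathfrak p}\mathbb 1$, shows that $\xi$ and $\xi_W$ are both integral over $R$ as operators on $U$. They commute, so their difference $c\chi$ is integral too. On $U$ we have $(c\chi)^d=c^d\theta$. Hence $\Phi(c^d\theta)U=0$ for some monic polynomial $\Phi$ over $R$.

The element $\theta$ acts locally nilpotently on $W$, because $(\Gamma_{\mathfrak p}\mathbb 1)[1/\theta]=0$. So
$$w\mapsto\sum_{j\ge0}y_{dj}\otimes\theta^jw$$
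is a well-defined $R_{\mathfrak p}$-linear embedding $W\to U$. Therefore $\Phi(c^d\theta)$ annihilates $W$. By Step 4 it lies in $\mathfrak p'R_{\mathfrak p}$, as required.

**Step 7: choice of $\theta$.** Choose homogeneous elements of positive degree
$$a\in\mathfrak p\setminus\mathfrak p',\qquad b\in\mathfrak x\setminus\mathfrak p,\qquad u\notin\mathfrak x .$$
Positive degree can be arranged because neither $\mathfrak p$ nor $\mathfrak x$ contains $R^{>0}$. After passing to powers, $|u|=|b|$. For $n\ge1$ put
$$\theta_n=a(u/b)^n\in\mathfrak pR_{\mathfrak p}.$$
Its degree $2d=|a|$ does not depend on $n$.

The prime $\mathfrak x/\mathfrak p'$ of the noetherian domain $R/\mathfrak p'$ is nonzero. So it is the centre of a discrete valuation $v$ of the fraction field that is nonnegative on $R/\mathfrak p'$ [St, Tag 00PH]. None of $a,b,c,u$ lies in $\mathfrak p'$, and $v(u)=0<v(b)$. Thus
$$v(c^d\theta_n)=v(c^da)-n\,v(b)<0\qquad\text{for }n\gg0 .$$
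For such $n$, the element $c^d\theta_n$ is not integral over $R/\mathfrak p'$. By Steps 5 and 6, $Y_{\theta_n}$ is dualisable and does not lie in $\mathcal P$. ∎

## 7. End of the proof of Theorem 1

Part (a) was proved in §3. Part (d) consists of Propositions 4.1 and 6.1. Adding Proposition 5.3 gives (c).

For (b), recall that the homogeneous spectra of $H^*(G,k)$ and $R/\mathfrak mR$ are homeomorphic [BBIKP].

If $A$ is regular, every $\mathfrak p$ satisfies (Reg), and Proposition 5.3 applies. If $\dim H^*(G,k)\le1$, then $\operatorname{Proj}(R/\mathfrak mR)$ is finite and discrete. Every $\mathfrak p\supseteq\mathfrak m$ then satisfies (Fin), and Proposition 4.1 applies.

In the remaining case, $A$ is singular and $\operatorname{Proj}(R/\mathfrak mR)$ has a component of positive dimension. A closed point $\mathfrak p$ of that component fails (Fin). It also fails (Reg), because the generic point of the component lies over $\mathfrak m$. By Proposition 6.1, $\mathfrak p$ is not good. ∎
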